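\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\FPdim}{FPdim}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathcal C}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\Br}{\mathfrak B}

\begin{document}

\title{Asymptotic Schur--Weyl duality for braided towers of algebras}
\author{Claude}
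\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an object of a braided tensor category over an algebraically closed
field of any characteristic, and let $\gamma$ be the exponential growth rate of
the length of $X^{\otimes n}$. We show that the braid group has an irreducible
constituent of dimension $\gamma^{n-o(n)}$ on $X^{\otimes n}$. On the
exponential scale, therefore, the braid group generates all of
$\End(X^{\otimes n})$, and nothing is lost on dividing by the radical. No
semisimplicity is assumed. It follows that the number of indecomposable summands
of $X^{\otimes n}$ also grows at the rate $\gamma$, and that braided tensor
functors preserve $\gamma$. We apply this to quantum groups and to the Hecke,
Birman--Murakami--Wenzl, Brauer, Jones--Temperley--Lieb and partition algebras.
For braidings of Hecke or Kauffman type, we show that growth is either at most
exponential or at least factorial.
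\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Hecke algebras, the Birman--Murakami--Wenzl (BMW) algebras, and the Brauer,
Jones--Temperley--Lieb and partition algebras all arose from operators on tensor
powers. They are cellular in the sense of Graham and Lehrer~\cite{GL}, and Enyang
and Goodman~\cite{EG} have given their cell modules explicit bases indexed by
paths on branching diagrams. The dimension of a cell module is thus a number of
paths, whatever the field and the parameters. The dimension of a simple module is
the rank of a Gram matrix. It depends on the field and the parameters, and is much
harder to control. One would like to know how much of such a tower of algebras
remains after the radicals are removed.

A second question goes back to Schur--Weyl duality. The braid group acts on the
tensor powers of any object $X$ in a braided category. For the natural module of
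a quantum general linear group, it generates the whole endomorphism algebra.
Lehrer and Zhang~\cite{LZ} proved the same for the strongly multiplicity free
modules at generic parameter. For most objects it generates a proper subalgebra,
for which no presentation or cellular structure is known. One would like to know
how large this subalgebra is.

We answer both questions on the exponential scale, for every braided tensor
category. Let $\ell_n$ be the length of $X^{\otimes n}$, and $b_n$ the number of
its indecomposable summands. Let $d_n$ be the largest dimension of an irreducible
constituent of the braid group action on $X^{\otimes n}$. Let $s_n$ be the
dimension of the span of the $n!$ positive permutation braids in
$\End(X^{\otimes n})$. Our main result, Theorem~\ref{thm:main}, is that
\begin{equation}\label{eq:main}
\lim \ell_n^{1/n}=\lim b_n^{1/n}=\lim d_n^{1/n}
=\lim s_n^{1/2n}=\lim\big(\dim\End(X^{\otimes n})\big)^{1/2n}
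\end{equation}
in $[1,\infty]$. The characteristic is arbitrary, and the category need not be
semisimple, finite or rigid. The braiding cannot be omitted, even for the first
equality.

The closest earlier work is that of Coulembier, Ostrik and
Tubbenhauer~\cite{COT}. They proved that $b_n^{1/n}\to\dim X$ for representations
of affine group and supergroup schemes, by a reduction to general linear groups.
They also considered quantum groups, and showed that the statement fails for
general Hopf algebras. A general braided category has no fibre functor through
which to make such a reduction. For symmetric categories, Coulembier, Etingof and
Ostrik~\cite[\S4]{CEO} compared lengths with the dimension of the image of the
symmetric group algebra. We take from them the idea of letting permutations act
on the composition factors of a tensor power. The counting that goes with it
descends from the work of Regev and Latyshev on polynomial
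identities~\cite{Re,La}. Linear relations among lifts of permutations to the
braid group were used by Etingof and Penneys~\cite{EP}; see also~\cite{McR}.
Rowell and Wang~\cite{RW} showed that in a unitary modular category an object of
dimension greater than one has non-abelian braiding statistics. The equality
involving $d_n$ is a sharp quantitative form of that principle.

In Section~\ref{sec:prelim} we fix our setting and recall the Clifford theory
that we need. In Section~\ref{sec:perm} we exhibit a large linearly independent
family of permutation braids, and obtain the statement about $s_n$.

The statement about $d_n$ is harder. The pure braid group acts in an unknown way,
and in positive characteristic a large algebra may have only small simple modules.
In Section~\ref{sec:example} we treat the symmetric groups. We find simple Specht
modules of nearly maximal dimension that are quotients of \emph{every} nonzero
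module induced from a certain Young subgroup. In Section~\ref{sec:simple} we pass
to an arbitrary extension of a symmetric group. A simple module for the kernel has
an inertia group. If this group is small, its index makes the induced modules
large. If it is large, it contains large alternating groups, and
Section~\ref{sec:example} applies to them. The two contributions add up to the
required amount in every intermediate case.

In Section~\ref{sec:app} we apply the theorem to tensor functors, quantum groups
and cellular towers. We also prove that, for an object with a braiding of Hecke or
Kauffman type, $\dim\End(X^{\otimes n})$ is either at most exponential or at least
$n!$. For symmetric categories this dichotomy is known~\cite{De,CEO}. We have not
been able to prove it for an arbitrary braiding, and we do not determine the
subexponential factors in~\eqref{eq:main}.

\section{Preliminaries}\label{sec:prelim}

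\subsection{Braided towers}
Throughout, $\F$ is an algebraically closed field, and all modules are finite
dimensional. We put $p=\operatorname{char}\F$ if this is positive, and $p=2$ if it
is zero. We write $h=p-1$.

\begin{definition}\label{def:cat}
An \emph{abelian braided category} is an $\F$--linear abelian braided monoidal
category $\C$ such that:
\begin{enumerate}
\item objects have finite length and morphism spaces are finite dimensional;
\item the tensor product is bilinear and exact in each variable;
\item the tensor product of two nonzero objects is nonzero.
\end{enumerate}
\end{definition}

Every braided tensor category in the sense of~\cite{EGNO} is of this kind. Fix
such a category $\C$ and a nonzero object $X$.

Let $\Br_n$ be the braid group and $\pi:\Br_n\to\Sg_n$ its projection to the
symmetric group. For $w\in\Sg_n$, let $T_w\in\Br_n$ be the positive permutation
braid, obtained by lifting a reduced expression for $w$. Write $l(w)$ for the
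length of $w$. Put
\[
A_n(X)=\End(X^{\otimes n}),
\]
and let $B_n(X)\subseteq A_n(X)$ be the image of $\F\Br_n$. The map
$f\mapsto f\otimes1_X$ is injective, because $\operatorname{im}(f)\otimes X$ is the
image of $f\otimes 1_X$. Thus both sequences of algebras are towers.

\subsection{Growth sequences}
For a finite dimensional algebra $A$, let $d(A)$ be the largest dimension of a
simple $A$--module. Clearly $d(B)\le d(A)$ if $B$ is a quotient of $A$. The same
holds if $B$ is a unital subalgebra. Indeed, a simple $B$--module is then a
composition factor of the $B$--module $A$, hence of some simple $A$--module.

Define
\begin{align*}
\ell_n(X)&=\len(X^{\otimes n}),&
s_n(X)&=\dim\operatorname{span}\{T_w\mid w\in\Sg_n\},&
d_n(X)&=d(B_n(X)),
\end{align*}
where the span is taken in $A_n(X)$. Let $b_n(X)$ be the number of summands in a
decomposition of $X^{\otimes n}$ into indecomposable objects. We omit $X$ from the
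notation when it is understood.

\begin{lemma}\label{lem:easy}
\mbox{}
\begin{enumerate}
\item The limit $\gamma(X)=\lim\ell_n^{1/n}$ exists in $[1,\infty]$, and equals
$\sup\ell_n^{1/n}$.
\item The sequences $s_n$ and $d_n$ are nondecreasing.
\item $d_n\le d(A_n)\le b_n\le\ell_n$.
\item $\max(s_n,d_n^2)\le\dim B_n\le\dim A_n\le\ell_n^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditions (2) and (3) of Definition~\ref{def:cat} give
$\ell_{m+n}\ge\ell_m\ell_n$, so (1) is Fekete's lemma. Part (2) holds because
$B_n\subseteq B_{n+1}$, compatibly with the elements $T_w$. The dimensions of the
simple $A_n$--modules are the multiplicities of the indecomposable summands of
$X^{\otimes n}$, which gives (3). Finally, simple objects have endomorphism
algebra $\F$, so $\dim\Hom(Y,Y')\le\len(Y)\len(Y')$. This gives (4).
\end{proof}

\subsection{Cabling and filtrations}

\begin{lemma}\label{lem:cable}
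Let $Y=X^{\otimes m}$. Then $s_M(Y)\le s_{mM}(X)$ and $d_M(Y)\le d_{mM}(X)$.
\end{lemma}

\begin{proof}
By the hexagon axioms, a braid acts on $Y^{\otimes M}$ as its $m$--fold cable acts
on $X^{\otimes mM}$. Hence $B_M(Y)\subseteq B_{mM}(X)$. A cable of a positive
permutation braid is a positive braid in which two strands cross at most once, so
it is again a positive permutation braid.
\end{proof}

Suppose that $Y$ has a filtration $0=F_0\subset F_1\subset\dots\subset F_N=Y$ with
nonzero quotients $Y_1,\dots,Y_N$. Put $\gr Y=\bigoplus_iY_i$. A \emph{colouring}
is a sequence $c\in\{1,\dots,N\}^M$. The group $\Sg_M$ acts on colourings by
$(wc)_{w(i)}=c_i$. Write $Y_c=Y_{c_1}\otimes\dots\otimes Y_{c_M}$. These objects
are nonzero, and $(\gr Y)^{\otimes M}=\bigoplus_cY_c$.

\begin{lemma}\label{lem:gr}
An element of $\F\Br_M$ that acts as zero on $Y^{\otimes M}$ acts as zero on
$(\gr Y)^{\otimes M}$. In the latter action, a braid $\beta$ maps $Y_c$
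isomorphically onto $Y_{\pi(\beta)c}$.
\end{lemma}

\begin{proof}
Filter $Y^{\otimes M}$ by the sums of the subobjects
$F_{c_1}\otimes\dots\otimes F_{c_M}$ with $c_1+\dots+c_M\le r$. By exactness, the
associated graded object is $(\gr Y)^{\otimes M}$. By naturality of the braiding,
braids preserve the filtration and induce their usual action on
$(\gr Y)^{\otimes M}$. The second statement is also naturality.
\end{proof}

\subsection{Clifford theory}\label{ss:clifford}
Let $\pi:G\to\Gamma$ be a surjection onto a finite group, with kernel $P$. For
$L\le\Gamma$, write $G_L=\pi^{-1}(L)$. Let $S$ be a simple $\F P$--module, and let
$H\le\Gamma$ be the stabilizer of its isomorphism class. We use the followingstandard facts; see~\cite[\S11]{CR}. Their proofs require only that $P$ have finite
index and that the modules be finite dimensional.

There is a $2$--cocycle $\alpha$ on $H$ with values in $\F^\times$ such that, for
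each $L\le H$, the $G_L$--modules whose restriction to $P$ is a sum of copies of
$S$ are the modules $S\otimes\tau$. Here $\tau$ is a module for the twisted group
algebra $\F^\alpha L$. This correspondence is compatible with induction. If
$\sigma$ is a simple $\F^\alpha H$--module, then $\Ind_{G_H}^G(S\otimes\sigma)$ is
simple. If $K\le\Gamma$ and $U$ is a simple $G_K$--module containing $S$, then $U$
is induced from its $S$--isotypic component, which is a $G_{H\cap K}$--module.

\section{Permutation braids in braided towers}\label{sec:perm}

\begin{proposition}\label{prop:indep}
Let $Y$ be an object of length $N$. The braids $T_w$, where $w\in\Sg_M$ has no
decreasing subsequence of length $N+1$, act on $Y^{\otimes M}$ by linearly
independent operators. Consequently
\[
s_M(Y)\ge N^{2M}(M+1)^{-2N^2}.
\]
\end{proposition}

\begin{proof}
Take a composition series of $Y$. Suppose that a nontrivial combination
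$\sum a_vT_v$ of these braids acts as zero. Choose $w$ of maximal length with
$a_w\ne0$. Let $c_i$ be the length of the longest decreasing subsequence of $w$
ending in position $i$. Then $c$ is a colouring, and $w$ is increasing on each
colour class. It is the only permutation taking $c$ to $wc$ with this property.

Let $v\ne w$ satisfy $vc=wc$. There are positions $i<j$ with $c_i=c_j$ and
$v(i)>v(j)$. The permutation $v\cdot(i\,j)$ is shorter than $v$ and also takes $c$
to $wc$. Repeating this step ends at $w$. So $l(v)>l(w)$, and $a_v=0$.

By Lemma~\ref{lem:gr}, the component $Y_c\to Y_{wc}$ of the relation says that
$a_w$ times an isomorphism is zero. Since $Y_c\ne0$, this is a contradiction.

By Schensted's theorem, the number of permutations in question is
$\sum(f^\lambda)^2$. The sum is over partitions of $M$ with at most $N$ rows, and
$f^\lambda$ counts standard tableaux. Classical Schur--Weyl duality gives
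$N^M=\sum f^\lambda\dim S_\lambda(\mathbb C^N)$. This sum has at most $(M+1)^N$
terms, and $\dim S_\lambda(\mathbb C^N)\le(M+1)^{N(N-1)/2}$. Hence
$f^\lambda\ge N^M(M+1)^{-N^2}$ for some $\lambda$.
\end{proof}

\begin{theorem}\label{thm:span}
$\lim s_n(X)^{1/2n}=\gamma(X)$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:easy} gives $\limsup s_n^{1/2n}\le\gamma(X)$. Fix $m$, and put
$N=\ell_m$ and $M=\lfloor n/m\rfloor$. By Lemmas~\ref{lem:easy}
and~\ref{lem:cable} and Proposition~\ref{prop:indep},
\[
s_n(X)\ge s_M(X^{\otimes m})\ge N^{2M}(M+1)^{-2N^2}.
\]
Hence $\liminf s_n^{1/2n}\ge\ell_m^{1/m}$. Now take the supremum over $m$.
\end{proof}

\section{Example: the symmetric groups}\label{sec:example}

\subsection{Staircase Specht modules}
For $r\ge1$, consider the partition
\[
\kappa(r)=(hr,\,h(r-1),\,\dots,\,h)
\quad\text{of}\quad n_r=hr(r+1)/2 .
\]
Its conjugate $\kappa(r)'$ has $hr$ parts; each of $1,\dots,r$ occurs $h$ times.
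The first column hook lengths of $\kappa(r)$ are $p-1,2p-1,\dots,rp-1$, so
$\kappa(r)$ is a $p$--core. The Specht module $S^{\kappa(r)}$ over $\F$ is
therefore simple. For this, and for the standard basis theorem and the hook formula
used below, see~\cite{JK}.

\begin{lemma}\label{lem:stair}
\mbox{}
\begin{enumerate}
\item $\dim S^{\kappa(r)}\ge(r/4e)^{n_r}$.
\item The restriction of $S^{\kappa(r)}$ to a Young subgroup of type $\kappa(r)'$
contains the regular module of that subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(r)$ and $n=n_r$. All hook lengths are at most $pr$, and
$n\ge pr^2/4$. The hook formula gives
$\dim S^\kappa\ge(n/e)^n(pr)^{-n}\ge(r/4e)^n$.

For (2), let $D_j$ consist of the nodes that are $j$--th from the right-hand end of
their row. Then $|D_j|=\kappa'_j$. If a node lies in $D_j$, the node to its right
lies in $D_{j-1}$, and the node below it lies in $D_{j-h}$, whenever these nodes
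belong to $\kappa$.

Place the largest $\kappa'_1$ entries in $D_1$, the next $\kappa'_2$ in $D_2$, and
so on. Every such filling is a standard tableau, whatever the order within each
$D_j$. A Young subgroup of type $\kappa'$ permutes these tableaux freely and
transitively, and permutes their polytabloids in the same way. Standard
polytabloids are linearly independent over any field, so they span a regular
module. All Young subgroups of this type are conjugate.
\end{proof}

\subsection{Projective representations of alternating groups}
Let $\Omega$ be a coloured set with $M$ points. Let $K\le\Sym(\Omega)$ be the group
of permutations that preserve colours. A \emph{staircase of order $r$} is a subset
of $\Omega$ whose nonempty colour classes have the sizes given by the parts of
$\kappa(r)'$.

\begin{lemma}\label{lem:twisted}
Let $E_1,\dots,E_v$ be disjoint staircases of orders $r_1,\dots,r_v\ge4$, and put
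$A=\prod_j\Alt(E_j)$. Let $\alpha$ be a $2$--cocycle on $A$, and let $\tau$ be a
nonzero $\F^\alpha(A\cap K)$--module. Then $J=\Ind_{A\cap K}^A\tau$ has a
composition factor of dimension at least
\[
4^{-M}\prod_j(r_j/4e)^{|E_j|}.
\]
\end{lemma}

\begin{proof}
Each $E_j$ has at least $10$ points. So $\Alt(E_j)$ is perfect, with Schur
multiplier of order two~\cite{Sch}. Hence the class of $\alpha$ is a product of
classes inflated from the factors. Each of these is either trivial or the spin
class, and the spin class occurs only if $\operatorname{char}\F\ne2$. The spin
class has order two, and is afforded by a Clifford algebra of dimension
$2^{|E_j|}$. Taking a tensor product, we obtain a nonzero
$\F^{\alpha^{-1}}A$--module $Z$ with $\dim Z\le2^M$. Then
\[
J\otimes Z=\Ind_{A\cap K}^A(\tau\otimes Z)
\]
is an ordinary $\F A$--module.

Put $\Sigma=\prod_j\Sym(E_j)$. We have
\[
\Ind_A^\Sigma(J\otimes Z)=\Ind_{\Sigma\cap K}^\Sigma\tau'
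\]
for a nonzero $\F(\Sigma\cap K)$--module $\tau'$. Let $R$ be the outer tensor
product of the modules $S^{\kappa(r_j)}$. This is a simple $\F\Sigma$--module. By
Lemma~\ref{lem:stair}(2), its restriction to $\Sigma\cap K$ contains the regular
module. Every nonzero module for a finite group has a nonzero map to the regular
module. So there is a nonzero map $\tau'\to R$, and by Frobenius reciprocity $R$ is
a quotient of $\Ind_A^\Sigma(J\otimes Z)$.

Thus $R$ is a composition factor of $\Ind_A^\Sigma(\sigma\otimes Z)$ for some
composition factor $\sigma$ of $J$. It follows that
\[
\dim R\le2^v\,2^M\dim\sigma\le4^M\dim\sigma .
\]
Now apply Lemma~\ref{lem:stair}(1).
\end{proof}

\section{Simple modules in braided towers}\label{sec:simple}

In this section $N$ is fixed and $M\to\infty$. An error term $o(M)$ depends only on
$N$ and $p$. In particular, it is uniform in the groups and modules involved.

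\subsection{Subgroups of exponential index}
The first part of the next proof is Bochert's classical argument~\cite{Bo}.

\begin{lemma}\label{lem:subgroup}
Let $H\le\Sg_M$ have index at most $N^M$. There are disjoint subsets
$\Delta_1,\dots,\Delta_t$ of $\{1,\dots,M\}$, with $t\le\sqrt M$, such that:
\begin{enumerate}
\item $\Alt(\Delta_i)\le H$ for each $i$;
\item $\sum_i|\Delta_i|=M-o(M)$;
\item $\log[\Sg_M:H]\ge\sum_i|\Delta_i|\log(M/|\Delta_i|)-o(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Join two points if some $3$--cycle in $H$ moves both. Call the connected components
\emph{classes}. The group $H$ permutes the classes, and contains the alternating
group of each. A class has either one point or at least three. Let
$\Delta_1,\dots,\Delta_t$ be the classes of size at least $\sqrt M$. Then
$t\le\sqrt M$, and (1) holds.

Let $\Omega_1$ be the union of the singleton classes, and put $m_1=|\Omega_1|$.
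Choose $\Gamma\subseteq\Omega_1$ of largest size with $H\cap\Sym(\Gamma)=1$.
Suppose that $|\Gamma|<m_1/2$. Then some $g\ne1$ in $H$ is supported on
$\Omega_1\setminus\Gamma$. Let $x$ be a point moved by $g$. Some $g'\ne1$ in $H$ is
supported on $\Gamma\cup\{x\}$, and it must move $x$. The supports of $g$ and $g'$
meet in exactly one point, so their commutator is a $3$--cycle supported on
$\Omega_1$. This is impossible. Therefore
\[
N^M\ge[\Sg_M:H]\ge|\Gamma|!\ge\lceil m_1/2\rceil!,
\]
and $m_1=o(M)$.

Next consider the classes of size $j$ with $3\le j<\sqrt M$. Suppose that there are
$u_j$ of size $j$, and that they cover $m_2$ points in all. Since $H$ stabilizes
this family of classes,
\[
N^M\ge\frac{m_2!}{\prod_j(j!)^{u_j}u_j!}
\ge\frac{m_2!}{\prod_jM^{ju_j/2}M^{ju_j/3}}
\ge\Big(\frac{m_2}{eM^{5/6}}\Big)^{m_2}.
\]
So $m_2=o(M)$. This proves (2).

Finally, $H$ stabilizes the family $\{\Delta_1,\dots,\Delta_t\}$, and so
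\[
[\Sg_M:H]\ge\frac1{t!}\cdot\frac{M!}{(m_1+m_2)!\,\prod_i|\Delta_i|!}.
\]
A multinomial coefficient with parts $n_0,\dots,n_t$ summing to $M$ is at least
$(M+1)^{-(t+1)}\prod_i(M/n_i)^{n_i}$. Since $t\le\sqrt M$, part (3) follows.
\end{proof}

\subsection{Packing staircases}
Put $C=\log(8e^2h)$.

\begin{lemma}\label{lem:pack}
Let $\Delta$ be a nonempty set coloured with at most $N$ colours, each used at most
$k$ times. Then $\Delta$ contains disjoint staircases $E_j$, of orders $r_j\ge4$,
such that
\[
\sum_j|E_j|\log(r_j/4e)\ \ge\ |\Delta|\big(\log(|\Delta|/k)-C\big)-N^3\log N .
\]
\end{lemma}

\begin{proof}
Number the colours in order of decreasing frequency. Divide $\Delta$ into at most
$k$ \emph{layers}, where layer $i$ contains one point of each colour that occurs at
least $i$ times. If layer $i$ has $N_i$ points, its colours are $1,\dots,N_i$. By
convexity,
\begin{equation}\label{eq:convex}
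\sum_iN_i\log N_i\ge|\Delta|\log(|\Delta|/k).
\end{equation}

Define the \emph{order} of layer $i$ to be $r=\lfloor N_i/h\rfloor$. Define its
\emph{weight} to be $\omega_i=hr\log(r/4e)$ if $r\ge4$, and $\omega_i=0$ otherwise.
We claim that
\begin{equation}\label{eq:weight}
\omega_i\ge N_i\log N_i-CN_i .
\end{equation}
If $r<4$, this holds because $N_i<4h$. If $r\ge4$, then
$hr\le N_i<h(r+1)\le2hr$, and so
\[
N_i\log N_i\le N_i\log(2h)+hr\log r+h\log r
\le\omega_i+N_i\big(\log(2h)+\log(4e)+1\big).
\]
This is~\eqref{eq:weight}.

For each $r\ge4$, collect the layers of order $r$ into groups of $r+1$, leaving at
most $r$ unused. Each group contains $r+1$ points of each of the colours
$1,\dots,hr$. Put $\kappa(r)'_j$ of the points of colour $j$ in one set, and the
other $r+1-\kappa(r)'_j$ in a second set. Both sets are staircases of order $r$.
Together they contribute $hr(r+1)\log(r/4e)$ to the sum in the statement. This is
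exactly the total weight of the group.

At most $N^2$ layers of order at least $4$ are unused, and each has weight at most
$N\log N$. The lemma now follows from~\eqref{eq:convex} and~\eqref{eq:weight}.
\end{proof}

\subsection{Induced modules for extensions of symmetric groups}

\begin{proposition}\label{prop:induced}
For each $N\ge1$ there is an integer $k_0$, depending only on $N$ and $p$, with the
following property. Let $k\ge k_0$ and $M=Nk$, and let $K=(\Sg_k)^N\le\Sg_M$ be the
Young subgroup. Let $\pi:G\to\Sg_M$ be any surjection of groups, and let $U$ be any
nonzero $\F G_K$--module. Then $\Ind_{G_K}^GU$ has a composition factor of
dimension at least
\[
\Big(\frac N{240\,h}\Big)^M .
\]
\end{proposition}

\begin{proof}
We may assume that $U$ is simple. Choose a simple submodule $S$ of its restriction
to $\ker\pi$, and let $H$ and $\alpha$ be as in Section~\ref{ss:clifford}. The
$S$--isotypic component of $U$ is $S\otimes\tau$, for a nonzero
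$\F^\alpha(H\cap K)$--module $\tau$. Hence
\[
\Ind_{G_K}^GU\cong\Ind_{G_H}^G(S\otimes I),
\qquad\text{where } I=\Ind_{H\cap K}^H\tau .
\]
Each composition factor $\sigma$ of $I$ gives a composition factor of
$\Ind_{G_K}^GU$ of dimension at least $[\Sg_M:H]\dim\sigma$. If $[\Sg_M:H]>N^M$, we
are done. Otherwise, let $\Delta_1,\dots,\Delta_t$ be given by
Lemma~\ref{lem:subgroup}.

Colour $\{1,\dots,M\}$ by the $N$ orbits of $K$. Apply Lemma~\ref{lem:pack} to each
$\Delta_i$, and let $E_1,\dots,E_v$ be all the staircases obtained. Then
$A=\prod_j\Alt(E_j)$ is a subgroup of $H$. The identity double coset in Mackey's
formula shows that $\Ind_{A\cap K}^A\tau$ is a summand of the restriction of $I$ to
$A$. By Lemma~\ref{lem:twisted}, the module $I$ therefore has a composition factor
$\sigma$ with
\[
\log\dim\sigma\ \ge\
\sum_i|\Delta_i|\big(\log(|\Delta_i|/k)-C\big)-M\log4-tN^3\log N .
\]
The last term is $o(M)$. Add the estimate of Lemma~\ref{lem:subgroup}(3), and
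observe that
\[
\log(|\Delta_i|/k)+\log(M/|\Delta_i|)=\log N .
\]
Using Lemma~\ref{lem:subgroup}(2), we obtain
\[
\log\big([\Sg_M:H]\dim\sigma\big)\ \ge\ M(\log N-C-\log4)-o(M)
=M\log\frac N{32e^2h}-o(M).
\]
Since $32e^2<240$, the proposition follows.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $X$ be a nonzero object of an abelian braided category over an algebraically
closed field. Then each of the sequences
\[
d_n^{1/n},\qquad b_n^{1/n},\qquad s_n^{1/2n},\qquad
(\dim B_n)^{1/2n},\qquad(\dim A_n)^{1/2n}
\]
tends to $\gamma(X)=\lim\ell_n^{1/n}\in[1,\infty]$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:easy} and Theorem~\ref{thm:span}, it remains to show that
$\liminf d_n^{1/n}\ge\gamma(X)$.

Fix $m$. Put $Y=X^{\otimes m}$ and $N=\ell_m$, and take a composition series of $Y$.
Let $M=Nk$, and let $c$ be the colouring $(1^k,2^k,\dots,N^k)$. Its stabilizer is
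$K=(\Sg_k)^N$. Take $G=\Br_M$. The group $G_K$ acts on $Y_c$, so $U=\End(Y_c)$ is a
nonzero $\F G_K$--module under composition on the left.

Consider the $G$--module
\[
W=\bigoplus_{c'\in\Sg_Mc}\Hom(Y_c,Y_{c'}).
\]
By Lemma~\ref{lem:gr}, the action on $W$ factors through $B_M(Y)$. By the same
lemma, $G$ permutes the summands transitively, and the summand $U$ has stabilizer
$G_K$. Hence $W\cong\Ind_{G_K}^GU$. For all large $k$,
Proposition~\ref{prop:induced} and Lemma~\ref{lem:cable} give
\[
d_{mNk}(X)\ \ge\ d_M(Y)\ \ge\ \Big(\frac{\ell_m}{240\,h}\Big)^{Nk}.
\]
Since $d_n$ is nondecreasing, it follows that
\[
\liminf_{n\to\infty}d_n^{1/n}\ \ge\ \Big(\frac{\ell_m}{240\,h}\Big)^{1/m}.
\]
The constant $240\,h$ does not depend on $m$, so the right side tends to
$\gamma(X)$ as $m\to\infty$.
\end{proof}

Diagram categories and categories of tilting modules are usually not abelian. The
following version applies to them.

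\begin{theorem}\label{thm:additive}
Let $\C$ be an $\F$--linear additive idempotent complete braided category with
finite dimensional morphism spaces. Suppose that tensor products of nonzero objects
are nonzero. Then $\lim d_n^{1/n}=\lim b_n^{1/n}$ for every nonzero object $X$.
\end{theorem}

\begin{proof}
We still have $d_n\le b_n$ and $b_{m+n}\ge b_mb_n$. The kernel of $B_n\to B_{n+1}$
contains no nonzero idempotent, so it lies in the radical. Hence $d_n$ is
nondecreasing. Now repeat the proof of Theorem~\ref{thm:main} with $N=b_m$. In place
of a composition series of $X^{\otimes m}$, use a decomposition into indecomposable
summands.
\end{proof}

\begin{remark}
The braiding is essential, as was observed in~\cite{COT}. Take the Hopf algebra
$\F\langle g^{\pm1},g'^{\,\pm1},x\rangle$, with $g,g'$ group-like and
$\Delta x=g\otimes x+x\otimes g'$. Let $X$ be the two dimensional comodule with
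coefficient matrix $\left(\begin{smallmatrix}g&x\\0&g'\end{smallmatrix}\right)$. The
$3^n$ nonzero matrix coefficients of $X^{\otimes n}$ are linearly independent. So
$\End(X^{\otimes n})$ is the commutant of the $n$--th tensor power of the algebra of
upper triangular $2\times2$ matrices, which is $\F$. Thus $b_n=1$, while
$\ell_n=2^n$.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Tensor functors}
The growth rate of lengths appears to depend on all the subobjects in a category.
Theorem~\ref{thm:main} shows that it depends only on the braid group
representations.

\begin{corollary}\label{cor:functor}
Let $\Phi:\C\to\mathcal D$ be a faithful linear braided monoidal functor between
abelian braided categories. Then $\gamma(\Phi X)=\gamma(X)$ for every nonzero object
$X$. In particular, $X$ has at most exponential growth if and only if $\Phi X$ does.
\end{corollary}

\begin{proof}
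The functor induces isomorphisms $B_n(X)\cong B_n(\Phi X)$.
\end{proof}

For a representation $V$ of an affine group or supergroup scheme, take $\Phi$ to be
the forgetful functor. Then $\gamma(V)$ is the total dimension of $V$, and
Theorem~\ref{thm:main} recovers the theorem $b_n^{1/n}\to\dim V$ of~\cite{COT}.

\begin{corollary}
Let $X$ be a nonzero object of a finite braided tensor category. Then $\Br_n$ has an
irreducible constituent of dimension $\FPdim(X)^{n-o(n)}$ on $X^{\otimes n}$.
\end{corollary}

\begin{proof}
There are finitely many simple objects, so $\FPdim(X)^n/\ell_n$ is bounded above and
below by positive constants. Hence $\gamma(X)=\FPdim(X)$.
\end{proof}

\subsection{Quantum groups}
Let $\mathfrak g$ be a semisimple Lie algebra. Let $U_q(\mathfrak g)$ be Lusztig's
divided power form, specialized at any $q\in\F^\times$. Its finite dimensional
integrable modules form a braided tensor category, once a suitable root of $q$ has
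been chosen~\cite[Ch.~32]{Lu}.

\begin{corollary}
Let $V$ be any nonzero finite dimensional integrable $U_q(\mathfrak g)$--module. The
algebra generated by the $R$--matrices on $V^{\otimes n}$ has dimension
$(\dim V)^{2n-o(n)}$, and has a simple module of dimension $(\dim V)^{n-o(n)}$.
\end{corollary}

\begin{proof}
The weights of $V^{\otimes n}$ have size $O(n)$. Every simple module is a quotient
of a Weyl module. By Weyl's dimension formula, the composition factors of
$V^{\otimes n}$ have dimension bounded by a polynomial in $n$. Hence
$\gamma(V)=\dim V$.
\end{proof}

\subsection{Cellular towers}

\begin{corollary}\label{cor:sandwich}
Suppose that $\gamma=\gamma(X)$ is finite. Let $C_n$ be any algebras with
$B_n\subseteq C_n\subseteq A_n$. Then
\[
\dim C_n=\gamma^{2n}e^{o(n)},\qquad
\dim(C_n/\rad C_n)=\gamma^{2n}e^{o(n)},\qquad
d(C_n)=\gamma^ne^{o(n)}.
\]
\end{corollary}

\begin{proof}
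We have $d_n^2\le d(C_n)^2\le\dim(C_n/\rad C_n)\le\dim C_n\le\dim A_n$.
\end{proof}

Suppose that the Hecke, BMW, Brauer, Jones--Temperley--Lieb or even partition
algebras act on the tensor powers of $X$, with their crossings acting by the
braiding. Corollary~\ref{cor:sandwich} then applies to their images $C_n$, at
arbitrary parameters. A simple $C_n$--module is the head of a cell module, and its
dimension is the rank of the Gram matrix of the path basis of~\cite{EG}. So the
largest of these ranks is $(\dim C_n)^{1/2}e^{o(n)}$. On the exponential scale, this
is the same as if $C_n$ were a full matrix algebra.

\subsection{A growth gap for the Hecke and BMW towers}
Say that $X$ has \emph{Hecke type} if its braiding $\sigma$ satisfies
$(\sigma-q)(\sigma+q^{-1})=0$ for some $q\in\F^\times$.

The \emph{Kauffman category} is the category of linear combinations of unoriented
framed tangles, modulo the Kauffman skein relations with parameters in $\F$. Its
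endomorphism algebras are the BMW algebras~\cite{MW}. Say that $X$ has
\emph{Kauffman type} if it is the image of the generating object under a linear
braided monoidal functor from such a category.

Let $F_c$ be the span of the tangle diagrams with at most $c$ crossings and a given
boundary. For each Brauer diagram $D$, fix a layered tangle diagram $T_D$ with
underlying diagram $D$, without closed strands, and with the minimal number $l(D)$
of crossings. The spanning argument of Morton and Wassermann~\cite[\S2]{MW} gives
the following fact.
\begin{itemize}
\item[($*$)] A diagram with $c$ crossings and underlying Brauer diagram $D$ is
congruent modulo $F_{c-1}$ to a scalar multiple of $T_D$. The scalar is nonzero if
the diagram has no closed strands.
\end{itemize}
Indeed, changing a crossing alters the diagram by an element of $F_{c-1}$. After
suitable changes, the diagram is isotopic to $T_D$, up to framing and split unknots.

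\begin{theorem}\label{thm:gap}
Let $X$ be a nonzero object of Hecke or Kauffman type in an abelian braided
category. Suppose that the braids $T_w$, for $w\in\Sg_n$, are linearly dependent in
$A_n$ for one value of $n$. Then $\gamma(X)\le n-1$ in the Hecke case, and
$\gamma(X)\le2n-2$ in the Kauffman case.

Consequently, either $\dim A_m\ge m!$ for all $m$, or $\gamma(X)<\infty$ and
$\dim A_m\le\gamma(X)^{2m}$ for all $m$.
\end{theorem}

\begin{proof}
We treat the Kauffman case first. Let $\sum a_wT_w$ be a nontrivial combination that
acts as zero. Choose $u$ of maximal length with $a_u\ne0$. Let $w_0$ be the longest
element of $\Sg_n$, and multiply on the right by $T_v$, where $v=u^{-1}w_0$. The
term for $u$ becomes $a_uT_{w_0}$. Every other term $T_wT_v$ has at most $\binom n2$
crossings, and its permutation is not $w_0$. By ($*$), it lies in
$F_{\binom n2-1}$. Thus
\begin{equation}\label{eq:reduce}
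T_{w_0}\text{ acts on }X^{\otimes n}\text{ as some element of }F_{\binom n2-1}.
\end{equation}
The kernel of the functor is a tensor ideal, so this relation may be applied inside
any disc in a larger diagram.

Let $D$ be a Brauer diagram on $2m$ points that has $n$ pairwise crossing strands.
Arrange its endpoints on a circle, in their given cyclic order, so that these $n$
strands are diameters. Draw all the strands as straight chords, with the remaining
ones in general position. Replace a small disc about the centre by $T_{w_0}$, and
choose the other crossings arbitrarily. The resulting diagram has exactly $l(D)$
crossings. By ($*$) and~\eqref{eq:reduce}, $T_D$ acts as an element of
$F_{l(D)-1}$.

By induction on the number of crossings, the image of the $m$--th BMW algebra is
spanned by the $T_D$ for which $D$ has no $n$ pairwise crossing strands. These
diagrams are in bijection with the oscillating tableaux of length $2m$, from the
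empty shape to itself, whose shapes have at most $n-1$ rows~\cite{CDDSY}. Each step
has at most $2(n-1)$ choices. Hence $s_m\le(2n-2)^{2m}$, and
Theorem~\ref{thm:span} gives $\gamma(X)\le2n-2$.

In the Hecke case, the same multiplication expresses the action of $T_{w_0}$ as a
combination of shorter $T_w$. Let $w\in\Sg_m$ have a decreasing subsequence of
length $n$. Draw its wiring diagram with straight lines, so that the corresponding
$n$ lines are concurrent. This gives $T_w=T_xT_{w_0}T_y$ with lengths adding, where
$w_0$ acts on $n$ consecutive strands. (This is a special case of a theorem of
Tenner~\cite{Te}.) By the quadratic relation, $T_w$ then acts as a combination of
shorter permutation braids.

It follows that $s_m$ is at most the number of permutations with no decreasing
subsequence of length $n$. Such a permutation is determined by a pair of colourings
with $n-1$ colours, as in the proof of Proposition~\ref{prop:indep}. So
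$s_m\le(n-1)^{2m}$, and $\gamma(X)\le n-1$.

The last assertion follows from Lemma~\ref{lem:easy}.
\end{proof}

Etingof and Penneys~\cite{EP} work with the condition that $\dim A_n<n!$ for some
$n$. For objects of Hecke or Kauffman type, Theorem~\ref{thm:gap} shows that this
condition is equivalent to exponential growth. For a general braiding,
Theorem~\ref{thm:span} reduces the same question to one about the braid group alone:
if the positive permutation braids satisfy one linear relation, must their span grow
at most exponentially? We leave this open.

\end{document}
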